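\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\dist}{\operatorname{dist}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Minimal Times and the Time Arrow\\ in Wave-Packet Preparation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Shaped laser pulses can imprint phases on a molecular wave-packet, and it has been proposed that such complex packets cannot be prepared instantaneously. We find how long the preparation takes, in the Condon approximation, when the pulses may have any shape and strength. For arbitrary potentials we give a lower bound that is sharp at short times. For linearly coupled harmonic modes the optimization is solved exactly: the largest overlap with a coherent state is $\exp(-\dist^2)$, where $\dist$ is its distance from a convex set of classical end points. For one mode, with auxiliary sublevels allowed, this set decides (apart from a boundary case) which packets can be prepared exactly. Its Green function gives the optimal yield of approximations to coherent states outside it. The time arrow then becomes quantitative. A packet that has evolved from the real doorway state for a time $\tau$, less than half a vibrational period, needs the time $\tau$. Its time reverse needs half a period, however small $\tau$ is.
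\end{abstract}

\section{Introduction}

The Schr\"odinger equation with a real Hamiltonian treats the two directions of time alike, but the preparation of a state need not do so. Englman and Yahalom [1] observed that a very short excitation creates a real ``doorway state'', whose components acquire relative phases only afterwards. They took this as a time arrow, and proposed that a packet which is complex from the start needs a finite time to prepare. The proposal was supported by weak-field examples. It was left open how long that time is, and whether strong pulses can shorten it.

The departure of a state from reality has since been quantified as ``imaginarity'' [2,3]. Speed limits for it have been derived in terms of the speed along a given evolution [4]. In control theory, positive minimal times are known to exist for a particle in a dipolar field [5].

Closer to our subject is the steering of a vibration through a two-level system, by pump and dump pulses [6] or by sequences that build prescribed oscillator states [7]. Shortest times have been estimated numerically (e.g., [8]). Recent rigorous work gives the order of magnitude of the time for large cat states [9], bounds on the growth of energy [11], and nearly matching bounds for phase gates when all pulses couple to one quadrature [10]. We are not aware of an earlier determination of the exact optimal overlap, of the exactly preparable states, or of the optimal yield, which are Results 2, 3 and 4 below.

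A bound for general potentials is obtained in the next section. The two following sections solve the harmonic problem. We then discuss the scope of the results, apply them to the packets of [1], and resolve a paradox. (Throughout, $\hbar=1$.)

\section{Short time preparation by pulses of any strength}

The molecule has $N$ internal states (electronic states and their sublevels) and the Hamiltonian
\[
H(t)=H_0+h(t).
\]
Here $h(t)$ is an integrable Hermitian $N\times N$ matrix that does not act on the nuclei. A real field coupled to a coordinate-independent dipole is of this type (the Condon approximation). We place no bound on $h$. As is customary in time-optimal control [12], we also admit finitely many instantaneous unitary transformations of the internal states. A $\pi$-pulse, the limit of a short and strong real field, is an example.

The initial state is $|g\rangle\psi_0$. At time $T$ an internal state $\chi$ is selected (usually the excited electronic state), which leaves the nuclei in
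\[
\langle\chi|\Psi(T)\rangle=\sqrt p\;\psi,\qquad \|\psi\|=1 .
\]
We call $\psi$ the prepared packet and $p$ its yield.

Let first $H_0=\sum_j|j\rangle\langle j|\otimes H_j$, with real nuclear Hamiltonians $H_j$ and arbitrary potentials. Let $\psi_0$ be a real eigenstate of $H_g$ that lies in the domain of every $H_j$, and let $\sigma$ be the largest of the standard deviations of the $H_j$ in $\psi_0$. We measure the complexity of $\psi$ by the sine ${\cal C}(\psi)$ of its angle to the nearest real state. Its square is the geometric imaginarity [3],
\[
{\cal C}(\psi)^2=\tfrac12\left(1-|\langle\psi^*|\psi\rangle|\right).
\]

We apply the speed limit for leakage from a subspace [13,14] to the projector $\Pi=1\otimes|\psi_0\rangle\langle\psi_0|$. It commutes with every pulse, and $\|(1-\Pi)H_0\Pi\|=\sigma$. Therefore $x=\|(1-\Pi)\Psi\|^2$ obeys
\[
|\dot x|=2\,\bigl|\Im\langle(1-\Pi)H_0\Pi\Psi|\Psi\rangle\bigr|\le 2\sigma\sqrt{x(1-x)},
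\]
so that $\arcsin\sqrt{x(T)}\le\sigma T$. Since $\psi_0$ is real, $\sqrt p\,{\cal C}(\psi)\le\sqrt{x(T)}$. We thus have

\medskip\noindent
{\bf Result 1.} {\it For any potentials and any pulses,}
\begin{equation}
T\ \ge\ \sigma^{-1}\arcsin\bigl(\sqrt p\;{\cal C}(\psi)\bigr).\tag{1}
\end{equation}

The constant cannot be improved in any system. A $\pi$-pulse at $t=0$ to the surface with the largest spread gives $p=1$ and
\[
{\cal C}^2=\tfrac12\left(1-|\langle\psi_0|e^{-2iH_jT}|\psi_0\rangle|\right)=\sigma^2T^2+o(T^2).
\]

Equation (1) is a precise form of the proposal in [1]. It does not distinguish $\psi$ from $\psi^*$, however, and to find a time arrow we need more.

\section{A reformulation in phase space}

We turn to the linear vibronic Hamiltonian [15] with $m$ modes,
\[
H_0=\sum_{j=1}^m\omega_ja_j^\dagger a_j-\sum_{j=1}^m\Lambda_j(a_j+a_j^\dagger),\qquad\omega_j>0 .
\]
The Hermitian $N\times N$ matrices $\Lambda_j$ need not commute, so conical intersections are included. Electronic energies are absorbed in $h$, and $\psi_0$ is the vacuum $|0\rangle$.

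If the internal state were held at the unit vector $v(u)$ at time $T-u$, the nuclei would end in the coherent state $|\alpha\rangle$ with
\[
\alpha_j=i\int_0^T\langle v(u)|\Lambda_j|v(u)\rangle\,e^{-i\omega_ju}\,du .
\]
Let $K_T\subset\mathbb C^m$ be the closure of these points over piecewise constant $v$. It is convex, since rapid alternation between two histories approximates any mixture of them. Maximizing at each $u$ separately gives its support function,
\begin{equation}
w_T(z)=\max_{\alpha\in K_T}\Re(\bar z\cdot\alpha)
=\int_0^T\lambda_{\max}\Bigl(\sum_j\Lambda_j\Im(z_je^{i\omega_ju})\Bigr)du ,\tag{2}
\end{equation}
where $\lambda_{\max}$ denotes the largest eigenvalue.

We now bound the true evolution by means of an exponential weight, a device due to Combes and Thomas [16] and much used for heat kernels [17]. Put
\[
X(t)=\sum_j\bigl(\overline{z_j(t)}\,a_j+z_j(t)\,a_j^\dagger\bigr),\qquad z_j(t)=z_je^{i\omega_j(T-t)} .
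\]
This operator is conserved by the free oscillation and commutes with all pulses. Moreover,
\[
e^X(a_j+a_j^\dagger)e^{-X}=a_j+a_j^\dagger-2i\Im z_j(t).
\]
The vector $\widetilde\Psi=e^{X(t)}\Psi$ therefore satisfies
\[
\partial_t\widetilde\Psi=-iH(t)\widetilde\Psi+2\sum_j\Lambda_j\Im z_j(t)\,\widetilde\Psi .
\]

[These operations are legitimate. The $n$th term of the Dyson series in the $\Lambda_j$ contains at most $n$ quanta and has norm at most $(At)^n/\sqrt{n!}$, with $A$ a constant. Hence $\|R^{\hat n}\Psi\|<\infty$ for every $R$, where $\hat n$ is the total number of quanta. This property is preserved by $a_j$, $a_j^\dagger$ and $e^X$.]

Only the last term of the equation changes the norm, so by (2) the norm grows at most by the factor $e^{2w_T(z)}$. Normal ordering gives
\[
\|e^{X(0)}|0\rangle\|=e^{|z|^2},\qquad\|e^{-X(T)}|\beta\rangle\|=e^{|z|^2-2\Re\bar z\cdot\beta}.
\]
By the Schwarz inequality,
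\[
\|\langle\beta|\Psi(T)\rangle\|\le\exp\bigl[2|z|^2+2w_T(z)-2\Re\bar z\cdot\beta\bigr].
\]
Let $\alpha_*$ be the point of $K_T$ nearest to $\beta$, and choose $z=(\beta-\alpha_*)/2$. By convexity $w_T(z)=\Re\bar z\cdot\alpha_*$, and the exponent equals $-|\beta-\alpha_*|^2/2$. The bound is thus exactly $|\langle\beta|\alpha_*\rangle|$.

It remains to show that $|\alpha_*\rangle$ can be approached. To hold the internal state at $v$, apply the reflection $R_v=2|v\rangle\langle v|-1$ at short, equal intervals, as in dynamical decoupling [18]. The operators $H_0$ and $R_vH_0R_v$, and their mean, are self-adjoint on the domain of $\hat n$. By Trotter's formula the evolution converges strongly to that generated by the mean. This leaves $v$ fixed and replaces $\Lambda_j$ by $\langle v|\Lambda_j|v\rangle$, as required. In summary:

\medskip\noindent
{\bf Result 2.} {\it Let $\rho_T$ be the nuclear density matrix at time $T$. For all $T$ and $\beta$, the supremum over all pulses is}
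\begin{equation}
\sup\,\langle\beta|\rho_T|\beta\rangle=\exp\bigl[-\dist(\beta,K_T)^2\bigr].\tag{3}
\end{equation}
{\it In particular, $p\,|\langle\beta|\psi\rangle|^2$ never exceeds this value.}

\medskip
From here on we consider the system of [1], which has one coordinate $q$ and two parabolic surfaces of frequency $\omega$, with minima at $q_0$ and $q_0+\Delta q$, $\Delta q>0$. Then $a=[M\omega(q-q_0)+\partial_q]/\sqrt{2M\omega}$, and $\Lambda$ is $\omega d$ times the projector on the upper surface, where $d=\Delta q\sqrt{M\omega/2}$. Time reversal takes $|\alpha\rangle$ to $|\bar\alpha\rangle$. With $\theta=\omega T$,
\[
K_T=\Bigl\{\,id\int_0^\theta s(u)e^{-iu}du\ :\ 0\le s\le1\Bigr\}.
\]
The boundary point with outward normal $e^{-i\varphi}$ is obtained from a unique history (up to null sets), namely
\begin{equation}
s(u)=1\ \text{ where }\sin(u-\varphi)>0,\qquad s(u)=0\ \text{ elsewhere}.\tag{4}
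\end{equation}
Three consequences will be needed.

\smallskip\noindent
(a) For $\theta\le\pi$, (4) selects an initial or a final part of $[0,\theta]$. The boundary then consists of the two arcs
\begin{equation}
d(1-e^{-iu})\quad\text{and}\quad d(e^{-iu}-e^{-i\theta}),\qquad0\le u\le\theta .\tag{5}
\end{equation}
So $K_T$ is the lens
\[
L_\theta=\{|\alpha-d|\le d\}\cap\{|\alpha+de^{-i\theta}|\le d\}.
\]
For $\theta=n\pi+\delta$ with $0\le\delta\le\pi$, we have $K_T=D_n+(-1)^nL_\delta$. Here $D_n$ is the disc of radius $nd$, centered at $d$ for odd $n$ and at $0$ for even $n$.

\smallskip\noindent
(b) One stay on the upper surface gives the point $d(e^{-iu_1}-e^{-iu_2})$, with $0\le u_1\le u_2\le\theta\le\pi$. The boundary of this triangle of parameters is mapped once round the lens, so its image covers the lens. Treating each half period in this way, we reach every point of $K_T$, for any $T$, by finitely many $\pi$-pulses. Two levels and real fields thus attain (3).

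\smallskip\noindent
(c) If a point of $K_T$ lies on the boundary of $K_{T'}$ with $T'>T$, then it lies on one of the circles $\partial D_n$ (where $\partial D_0=\{0\}$). Indeed, for its normal we must have $\sin(u-\varphi)\le0$ on $[\omega T,\omega T']$. The same inequality holds on a whole interval of length $\pi$, during which the point given by (4) does not move, and this interval contains some $n\pi$, $n\ge0$. The argument also shows that $T'-T\le\pi/\omega$.

\section{Which packets can be prepared?}

We now ask for exact preparation of an arbitrary packet, and accept any nonzero yield. Each surface may have finitely many sublevels (spin states, say) with the same potential. They do not alter $K_T$.

Expand the packet in the levels of the lower surface, $\psi=\sum_n\psi_n|n\rangle$. Its Bargmann function [19] and the Borel transform of that function are
\[
\Phi(z)=\langle0|e^{za}|\psi\rangle=\sum_n\frac{\psi_nz^n}{\sqrt{n!}},\qquad
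B(\zeta)=\sum_n\frac{\sqrt{n!}\,\psi_n}{\zeta^{n+1}} .
\]
For a coherent state $\Phi=e^{\alpha z-|\alpha|^2/2}$, and $B$ has a single pole at $\alpha$.

The series for $B$ converges for large $|\zeta|$ precisely when $\Phi$ has exponential type. In that case let ${\cal I}(\psi)$ be the smallest compact convex set outside which $B$ is analytic. This is P\'olya's conjugate indicator diagram, and for any contour $\Gamma$ encircling it [20, ch.~5],
\begin{equation}
\Phi(z)=\frac1{2\pi i}\oint_\Gamma B(\zeta)e^{\zeta z}\,d\zeta .\tag{6}
\end{equation}
If $\Phi$ is not of exponential type we put ${\cal I}(\psi)=\mathbb C$.

Suppose that $\psi$ has been prepared with yield $p$. Since $\Phi(z)=e^{|z|^2/2}\langle\bar z|\psi\rangle$, Result 2 gives
\begin{equation}
\sqrt p\,|\Phi(z)|\le\max_{\alpha\in K_T}e^{\Re(\alpha z)-|\alpha|^2/2}.\tag{7}
\end{equation}
The Laplace integrals $\int\Phi(z)e^{-\zeta z}dz$, taken along rays from the origin, then continue $B$ to every half-plane that misses $K_T$. Choosing the best ray, we find
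\begin{equation}
\sqrt p\,|B(\zeta)|\le1/\dist(\zeta,K_T).\tag{8}
\end{equation}
Hence ${\cal I}(\psi)\subset K_T$.

For the converse we need an exact construction, since first-order perturbation theory leaves an error.

\medskip\noindent
{\bf Lemma.} {\it Let $Q$ be a compact subset of the interior of $K_T$. There are a finite $N$ and a $\kappa>0$ with the following property. For every complex measure $\nu$ on $Q$ of total variation $\|\nu\|\le\kappa$, some preparation of duration $T$ gives a vector $\langle\chi|\Psi(T)\rangle$ whose Bargmann function is exactly $\int e^{\alpha z}d\nu(\alpha)$.}

\medskip\noindent
{\it Proof.} (i) Put $\delta=\min(\theta,\pi)$ and consider the last $\delta/\omega$ of the preparation. Let the nuclei enter this interval in a coherent state which, left on the lower surface, would end at $\gamma$. Take two lower levels $g,g'$ and two upper levels $e,e'$. Start from $(|g\rangle+|e'\rangle)/\sqrt2$, apply
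\[
h(t)=f_1(t)\,|e\rangle\langle g|+f_2(t)\,|g'\rangle\langle e'|+\text{h.c.},
\]
and select $(|e\rangle+|g'\rangle)/\sqrt2$ at the end.

Expand in $f=(f_1,f_2)\in L^1\times L^1$. Only odd orders contribute. The term of order $n$ is an integral over $n$ jump times. Each history contributes a phase times a coherent state with center in $L=\gamma+L_\delta$. The term therefore has the form $\int e^{\alpha z}d\nu_n$, where $\nu_n$ is a measure on $L$ with $\|\nu_n\|\le\|f\|^n/n!$.

For $n=1$ the jumps $g\to e$ and $e'\to g'$ trace the two arcs (5) of $L_\delta$, shifted by $\gamma$. The density of $\nu_1$ on each arc is $f_1$ or $f_2$ times a continuous function without zeros. Thus $\nu_1={\cal A}f$, where ${\cal A}$ is an isomorphism onto $L^1(\partial L)$. For $n\ge3$ the history is not of the form (4), so $\nu_n$ is carried by the interior of $L$.

(ii) Any measure $\mu$ on the interior of $L$ can be swept to the boundary. Put $\hat\mu=\int\varpi_\alpha\,d\mu(\alpha)$, where $\varpi_\alpha$ is the harmonic measure of $L$ seen from $\alpha$. As $e^{\alpha z}$ is harmonic in $\alpha$, it has the same integral against $\hat\mu$ as against $\mu$. Harmonic measure on a rectifiable Jordan curve is absolutely continuous (the F.~and M.~Riesz theorem [21]). Hence $\hat\mu\in L^1(\partial L)$, and $\|\hat\mu\|\le\|\mu\|$.

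Let ${\cal R}(f)=\sum_{n\ge3}\hat\nu_n$. Each term is multilinear in $f$ and $\bar f$, so for $\|f\|,\|f'\|\le r\le1$,
\[
\|{\cal R}(f)-{\cal R}(f')\|\le\sum_{n\ge3}\frac{r^{n-1}}{(n-1)!}\,\|f-f'\|\le r^2\|f-f'\| .
\]
Choose $r\le 1$ with $\|{\cal A}^{-1}\|r^2\le\frac12$. If $\|{\cal A}^{-1}\|\,\|\mu\|\le r/2$, the map
\[
f\mapsto{\cal A}^{-1}\bigl(\hat\mu-{\cal R}(f)\bigr)
\]
is a contraction of the ball $\|f\|\le r$ into itself. Its fixed point satisfies ${\cal A}f+{\cal R}(f)=\hat\mu$, and so produces $\int e^{\alpha z}d\mu$ exactly, to all orders.

(iii) We have $K_T=K'+L_\delta$, where $K'$ consists of the end points of histories that spend the last $\delta/\omega$ on the lower surface. By convexity, the interior of $K_T$ is the union of the interiors of the lenses $\gamma+L_\delta$, $\gamma\in K'$. Finitely many of these, with $\gamma_1,\dots,\gamma_J$, cover $Q$. Split $\nu=\sum_j\mu_j$ accordingly.

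Take $J$ groups of four levels and divide the initial state equally among them. In group $j$, first use the $\pi$-pulses of (b) to aim at $\gamma_j$, and then use (i) and (ii) to produce $J\mu_j$. Finally select the equal superposition of the $J$ output states. (This way of adding amplitudes is taken from [22].) The result is $\int e^{\alpha z}d\nu$, provided that $\kappa$ is small. \hfill$\square$

\medskip
[Complex $f_i$ are what a real field with a carrier frequency gives in the rotating frame. They can also be avoided. Let separate pairs of levels carry $\Re f_i$ and $\Im f_i$, and add their outputs with the relative phase $i$. This doubles $N$ and makes $h$ real. Every instantaneous unitary is itself a product of factors $e^{-ih}$ with real symmetric $h$.]

If ${\cal I}(\psi)$ lies in the interior of $K_T$, the contour in (6) can be drawn there too, and the Lemma applies to a small multiple of $B(\zeta)d\zeta$. We have proved

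\medskip\noindent
{\bf Result 3.} {\it If $\psi$ can be prepared in time $T$ with nonzero yield, then ${\cal I}(\psi)\subset K_T$. If ${\cal I}(\psi)$ lies in the interior of $K_T$, then $\psi$ can be so prepared with finitely many sublevels. For $\omega T\le\pi$, two on each surface suffice.}

\medskip
Let $T_*(\psi)$ be the infimum of the times in which $\psi$ can be prepared exactly, and $T_0(\psi)$ the first time at which $K_T$ contains ${\cal I}(\psi)$. By (c),
\begin{equation}
T_*(\psi)=T_0(\psi),\tag{9}
\end{equation}
except possibly when ${\cal I}(\psi)$ touches $\partial K_{T_0}$ at a point of some circle $\partial D_n$. In every case $T_0\le T_*\le T_0+\pi/\omega$. For coherent states (9) holds without exception, by (b), with unit yield and no sublevels.

\section{Do the results follow from classical motion?}

The set $K_T$ is classical, and one may suspect that simpler arguments would do. We consider three.

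\smallskip\noindent
(1) Ehrenfest's theorem places the mean of $a$ in $K_T$. It does not so confine the selected part of the state. By Result 3, an arbitrarily high vibrational level can be prepared exactly in a fixed time.

\smallskip\noindent
(2) A train of $n$ pulses produces a superposition of up to $2^n$ coherent states with centers in $K_T$. Estimating it term by term, as in [9], costs a factor that is exponential in $n$. Result 2 says that the true factor is one, for any number of pulses.

\smallskip\noindent
(3) Bounds on the growth of energy [11] treat $\psi$ and $\psi^*$ alike. The time arrow comes from the shape of $K_T$, which is symmetric about the real axis only when $\omega T$ is a multiple of $\pi$.

\section{Apparent exceptions}

\noindent
(a) A field that couples directly to $q$ can multiply the packet by $e^{ikq}$ in one kick. Thus the proposal of [1] does not hold for all real perturbations, and the Condon assumption cannot simply be dropped. The minimal times of [5] concern this other kind of coupling.

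\smallskip\noindent
(b) Even under the Condon assumption, a strongly complex packet can be prepared in an arbitrarily short time. Displace $(|0\rangle+i|1\rangle)/\sqrt2$ to an interior point of a small lens. Its ${\cal C}$ is close to the maximum $1/\sqrt2$, and Result 3 applies. The price is a low yield, and the factor $\sqrt p$ in (1) is therefore necessary.

\smallskip\noindent
(c) The exception to (9) does occur. For a finite superposition of lower-surface levels other than $|0\rangle$ itself, $\Phi$ is a nonconstant polynomial. So ${\cal I}=\{0\}$ and $T_0=0$. For $\omega T\le\pi$, however, $K_T$ lies in $\Re\alpha\ge0$, and (7) would make $\Phi$ bounded on the negative real axis. For $\omega T>\pi$ the origin is interior. Hence $T_*=\pi/\omega$.

\section{Applications}

\noindent
{\it (a) The time arrow.} The doorway state is $|0\rangle$ placed on the upper surface. After a time $\tau$, with $0<\omega\tau<\pi$, it has become $|\beta_\tau\rangle$, where $\beta_\tau=d(1-e^{-i\omega\tau})$. The time reverse $|\bar\beta_\tau\rangle$ is a packet that starts complex and becomes real after the time $\tau$. Both points lie on $\partial D_1$. For $\theta<\pi$ this circle meets $L_\theta$ only in the first arc of (5), whereas $L_\pi=D_1$. Therefore
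\begin{equation}
T_*(\beta_\tau)=\tau,\qquad T_*(\bar\beta_\tau)=\pi/\omega .\tag{10}
\end{equation}
The second time does not tend to zero with $\tau$.

There is also a statement about approximate preparation. For a history $s$,
\[
\Re(\beta_\tau\alpha)=-2d^2\sin\tfrac{\omega\tau}2\int_0^\theta s(u)\cos\bigl(u+\tfrac{\omega\tau}2\bigr)du .
\]
This is nonpositive if $2T+\tau\le\pi/\omega$, and the point of $K_T$ nearest to $\bar\beta_\tau$ is then the origin. By (3), no pulse of such a duration gives a larger overlap with the reversed packet than the doorway state already has, namely $\exp[-4d^2\sin^2(\omega\tau/2)]$.

\medskip\noindent
{\it (b) A packet with initial momentum.} The example worked out in [1] is
\[
\psi(q)\propto e^{ikq}\,e^{-M\omega(q-q_0)^2/2}.
\]
This is the coherent state with $\beta=\pm iyd$, where $y=|k|/(M\omega\Delta q)$ and the sign is that of $k$. For $\theta\le\pi$, $K_T$ meets the imaginary axis only at $0$. For $\theta=\pi+\delta$, the rule (4) gives, among others, the boundary arcs
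\[
d(e^{-i\delta}+e^{-i\varphi}),\quad\delta\le\varphi\le\pi;\qquad
d(1+e^{-i\delta}+2e^{-i\varphi}),\quad\pi\le\varphi\le\pi+\delta .
\]
For $\delta\le\pi/2$ the first crosses the imaginary axis at $\varphi=\pi-\delta$, in the point $-2id\sin\delta$. For $\delta\le\pi$ the second crosses it where $\cos(\varphi-\pi)=\cos^2(\delta/2)$, in a point $iyd$ with $\cos\delta+y\sin\delta=1-y^2/2$. Hence, for $0<y\le2$,
\begin{equation}
\omega T_*=\begin{cases}
\pi+\arcsin(y/2),&k<0,\\[4pt]
\pi+\arctan y+\arccos\dfrac{1-y^2/2}{\sqrt{1+y^2}},&k>0 .
\end{cases}\tag{11}
\end{equation}
Any nonzero momentum costs more than half a period. At $y=2$ the packet and its time reverse need one period and three quarters of a period.

(The weak-field recipe of [1] divides each coefficient by a Franck--Condon amplitude. For this packet the quotients grow as $(1+y^2)^{n/2}$, so that recipe has to be truncated.)

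\medskip\noindent
{\it (c) Superpositions of excited levels.} For any finite superposition of upper-surface levels, $\Phi$ is a polynomial times $e^{dz}$, and ${\cal I}=\{d\}$. This point lies on none of the circles $\partial D_n$, and it enters $L_\theta$ when $|1+e^{-i\theta}|=1$. So
\[
T_*=\frac{2\pi}{3\omega},
\]
one third of a period, whether the coefficients are real or complex.

\medskip\noindent
{\it (d) Chirped packets.} If (6) holds, then $\psi$ is a contour integral of coherent states, and $\psi(q)/\psi_0(q)$ is entire and of exponential type. Hence $e^{iP(q)}\psi_0$, with $P$ a real polynomial of degree two or more, cannot be prepared exactly in any time. The corresponding fact for finitely many pulses coupled to a single quadrature was shown in [10].

\section{A paradox}

Aharonov, Anandan, Popescu and Vaidman [23] showed that a post-selected superposition of small displacements can imitate a large one as closely as desired. The reversed packet of (10) can therefore be approximated arbitrarily well in an arbitrarily short time, and the arrow seems to disappear.

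The resolution lies in the yield, which is well known to be small for such ``superoscillations'' (e.g., [24]). In our problem its optimal decay can be found. Let $W$ map the exterior of $K_T$ conformally onto $|W|>1$, with $W(\infty)=\infty$. Then $G=\ln|W|$ is the Green function of the exterior.

\medskip\noindent
{\bf Result 4.} {\it Let $T>0$ and $\beta\notin K_T$. Let $p(\epsilon)$ be the supremum of the yields, over all pulses and all finite numbers of sublevels, of packets with $|\langle\beta|\psi\rangle|^2\ge1-\epsilon$. Then, as $\epsilon\to0$,}
\begin{equation}
\ln\frac1{p(\epsilon)}=\bigl(2G(\beta)+o(1)\bigr)\,\frac{\ln(1/\epsilon)}{\ln\ln(1/\epsilon)} .\tag{12}
\end{equation}

In the proof we write $\ell=\ln(1/\epsilon)$ and fix $0<\eta<\min(1,G(\beta))$. The letter $A$ denotes constants that depend neither on $n$ nor on the pulses.

\smallskip
{\it The yield cannot be larger.} The Faber polynomials $F_n$ of $K_T$ have degree $n$, and $F_n/W^n\to1$ uniformly on and outside the curve $G=\eta$ [25]. Take this curve for $\Gamma$ in (6) and use (8). Then
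\[
\sqrt p\,|\langle0|F_n(a)|\psi\rangle|=\frac{\sqrt p}{2\pi}\Bigl|\oint_\Gamma BF_n\,d\zeta\Bigr|\le Ae^{n\eta}.
\]
By the maximum principle $|F_n|\le A^n$ on the unit circle. If $f_k$ are the coefficients of $F_n$, it follows that
\[
\|F_n(a)^\dagger|0\rangle\|^2=\sum_{k\le n}|f_k|^2k!\le A^{2n}n!\,.
\]
Write $\psi=c|\beta\rangle+r$ with $r\perp|\beta\rangle$, so that $|c|^2\ge1-\epsilon$ and $\|r\|^2\le\epsilon$. We obtain
\[
\sqrt p\,\Bigl(\sqrt{1-\epsilon}\;e^{-|\beta|^2/2}|F_n(\beta)|-A^n\sqrt{\epsilon\,n!}\Bigr)\le Ae^{n\eta}.
\]
Choose $n=\lfloor(1-\eta)\ell/\ln\ell\rfloor$. Then $\epsilon\,n!\le e^{-\eta\ell}$, and the subtracted term tends to zero. Since $|F_n(\beta)|\sim e^{nG(\beta)}$, we get $p\le Ae^{-2n(G(\beta)-\eta)}$.

\smallskip
{\it The yield is attained.} Shrink $K_T$ by the factor $1-\eta$ about an interior point. Call the result $Q$ and its Green function $G_Q$. By scaling, $G_Q(\beta)\to G(\beta)$ as $\eta\to0$. The Bernstein--Walsh inequality [26] states that
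\[
|P(\beta)|\le e^{nG_Q(\beta)}\max_Q|P|
\]
for every polynomial $P$ of degree at most $n$. By the Hahn--Banach and Riesz theorems, there is then a measure $\nu$ on $Q$ with $\|\nu\|\le e^{nG_Q(\beta)}$ whose moments $m_k=\int\alpha^kd\nu$ equal $\beta^k$ for $k\le n$. In the Bargmann norm,
\[
\Bigl\|\int e^{\alpha z}d\nu-e^{\beta z}\Bigr\|^2=\sum_{k>n}\frac{|m_k-\beta^k|^2}{k!}\le\frac{A^n}{n!} .
\]
For $n=\lceil(1+\eta)\ell/\ln\ell\rceil$ and small $\epsilon$, this is less than $\epsilon$. As $\|e^{\beta z}\|\ge1$, the normalized packet has the required overlap. Apply the Lemma to $\kappa e^{-nG_Q(\beta)}\nu$, noting that $\kappa$ does not depend on $n$. The yield is at least $\frac14\kappa^2e^{-2nG_Q(\beta)}$. Letting $\eta\to0$ in both bounds proves (12). \hfill$\square$

\medskip
For $\theta\le\pi$ the constant is elementary. The lens has the angle $\theta$ at its corners $0$ and $\alpha_1=d(1-e^{-i\theta})$. A M\"obius map followed by a power (principal branch) gives
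\[
G(\beta)=\ln\left|\frac{\xi+1}{\xi-1}\right|,\qquad
\xi=\left(\frac{\beta}{\beta-\alpha_1}\right)^{\pi/(2\pi-\theta)} .
\]
The arrow thus survives post-selection. For $\tau\le T<\pi/\omega$ the forward packet is obtained exactly and with certainty. The yield of its reverse tends to zero as the accuracy is raised, though more slowly than any power of $\epsilon$.

\section{Future directions}

Several questions remain. For anharmonic surfaces, or surfaces of unequal curvature, we have only Result 1, because the weight of section 3 relies on linear classical motion. For several modes we have Result 2, but no converse like the Lemma. We do not know which of the packets in Result 3 can be prepared without sublevels, nor whether (12) holds without them. Finally, the exceptional case of (9) has been decided only for the packets treated above.

\section{Possible experiments}

No experiment or simulation is reported here. The two-surface Hamiltonian also describes a trapped ion under a force that depends on its internal state, and in that system the internal state can be manipulated and the motional state reconstructed [27]. The optimal sequences for (3), (10) and (11) consist of a few $\pi$-pulses, which must be short compared with the period. A direct test of the arrow would be to optimize, at a fixed duration, the overlaps with $|\beta_\tau\rangle$ and $|\bar\beta_\tau\rangle$, and to compare both with (3).

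\section{Conclusion}

The proposal that complex packets take time to prepare holds for all potentials and pulse strengths in the Condon approximation, once the yield is taken into account. For harmonic surfaces one convex set gives much more. The distance from it is the measure of the best overlap with a coherent state. For one mode, the inclusion of the indicator diagram in it governs exact preparation, and its Green function fixes the cost of going beyond it. Because this set is in general not symmetric under complex conjugation, a packet and its time reverse can have different minimal times, which are given for two basic cases by (10) and (11).

\section*{References}
\begin{enumerate}\small\itemsep0pt
\item R. Englman and A. Yahalom, Time arrow in wave-packet evolution, arXiv:cond-mat/0007142.
\item A. Hickey and G. Gour, J. Phys. A {\bf 51}, 414009 (2018).
\item K.-D. Wu et al., Resource theory of imaginarity: quantification and state conversion, arXiv:2103.01805.
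\item D.-P. Xuan, Z.-X. Shen, W. Zhou, S.-M. Fei and Z.-X. Wang, Quantum-imaginarity-based quantum speed limit, arXiv:2511.05957.
\item K. Beauchard, J.-M. Coron and H. Teismann, Systems Control Lett. {\bf 71}, 1 (2014).
\item D. J. Tannor and S. A. Rice, J. Chem. Phys. {\bf 83}, 5013 (1985).
\item C. K. Law and J. H. Eberly, Phys. Rev. Lett. {\bf 76}, 1055 (1996).
\item K. Rojan et al., Arbitrary quantum-state preparation of a harmonic oscillator via optimal control, arXiv:1406.6572.
\item S. Zhou and A. Lucas, Preparing approximate $N$-fold cat states with the phase space instruction set, arXiv:2608.07696.
\item Z. Yang, S. Jin, Z.-W. Liu and X. Wang, Near-optimal synthesis of non-Gaussian phase gates via qubit-oscillator Rabi control, arXiv:2609.09132.
\item J. Furches and C. Ortiz Marrero, The resource cost of qubit-to-oscillator state transfer in hybrid quantum processors, arXiv:2612.37973.
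\item N. Khaneja, R. Brockett and S. J. Glaser, Phys. Rev. A {\bf 63}, 032308 (2001).
\item I. Marvian and D. A. Lidar, Quantum speed limits for leakage and decoherence, arXiv:1505.07850.
\item S. Albeverio and A. K. Motovilov, Quantum speed limits for time evolution of a system subspace, arXiv:2011.02778.
\item H. K\"oppel, W. Domcke and L. S. Cederbaum, Adv. Chem. Phys. {\bf 57}, 59 (1984).
\item J. M. Combes and L. Thomas, Commun. Math. Phys. {\bf 34}, 251 (1973).
\item E. B. Davies, {\it Heat Kernels and Spectral Theory} (Cambridge University Press, 1989).
\item L. Viola, E. Knill and S. Lloyd, Phys. Rev. Lett. {\bf 82}, 2417 (1999).
\item V. Bargmann, Comm. Pure Appl. Math. {\bf 14}, 187 (1961).
\item R. P. Boas, {\it Entire Functions} (Academic Press, 1954).
\item J. B. Garnett and D. E. Marshall, {\it Harmonic Measure} (Cambridge University Press, 2005), ch.~VI.
\item A. M. Childs and N. Wiebe, Quantum Inf. Comput. {\bf 12}, 901 (2012).
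\item Y. Aharonov, J. Anandan, S. Popescu and L. Vaidman, Phys. Rev. Lett. {\bf 64}, 2965 (1990).
\item E. Katzav and M. Schwartz, Yield-optimized superoscillations, arXiv:1209.6572.
\item D. Gaier, {\it Lectures on Complex Approximation} (Birkh\"auser, 1987), ch.~I.
\item T. Ransford, {\it Potential Theory in the Complex Plane} (Cambridge University Press, 1995), sec.~5.5.
\item D. Leibfried, R. Blatt, C. Monroe and D. Wineland, Rev. Mod. Phys. {\bf 75}, 281 (2003).
\end{enumerate}

\end{document}
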